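\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\SBV}{\operatorname{SBV}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Self-similar solutions of conservation laws with large amplitude\\ and eigenvalues of variable multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every bounded self-similar entropy solution of a real-analytic system of conservation laws with a strictly convex entropy is a special function of bounded variation. Its total variation on any interval is at most a constant times its oscillation there. The solution need not be small, the eigenvalues may change multiplicity, and no field has to be genuinely nonlinear or linearly degenerate. Examples show that the conclusion fails for $C^\infty$ fluxes and fails backward in time. For $C^\infty$ systems in the class studied by Elling and Roberts, we remove the sign condition from their theorem on steady two-dimensional flow and, forward in time, the smallness condition.
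\end{abstract}

\section{Introduction}

\subsection{Outline and motivation}

Let $V_t+f(V)_x=0$ be a system of $m$ conservation laws with an entropy inequality $e(V)_t+q(V)_x\le0$. A solution that depends only on $\xi=x/t$, as one expects for a Riemann problem, satisfies
\begin{equation}\label{eq:main}
\big(f(V)-\xi V\big)_\xi+V=0,\qquad \big(q(V)-\xi e(V)\big)_\xi+e(V)\le0 .
\end{equation}
The same relations govern steady two-dimensional flows that are constant along rays. We ask how regular $V$ must be if it is only known to be bounded.

Elling and Roberts \cite{ER13} prove that $V\in\SBV$, meaning that $V$ has bounded variation and no Cantor part, and they list the possible waves. Their hypotheses are:
\begin{enumerate}\itemsep0pt
\item $V$ stays in a small ball.
\item The eigenvalues of $f_V$ have constant multiplicity.
\item Each eigenvalue is genuinely nonlinear or linearly degenerate.
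\item $e$ is strictly convex (the forward problem) or strictly concave (the backward problem).
\end{enumerate}
Our main result, Theorem \ref{th:main}, is that \emph{for the forward problem with real-analytic $f$ and $e$, hypotheses 1, 2 and 3 can all be dropped}. Every solution with values in a compact set $K$ is in $\SBV$, and
\[
\TV(V;I)\le C\,\osc(V;I)\qquad\text{for every interval } I,
\]
where $C$ depends only on the system and $K$. This covers, for instance, ideal magnetohydrodynamics at large amplitude, where 2 and 3 both fail. Neither of the two restrictions can be removed, even for small solutions of a scalar law (Proposition \ref{prop:ex}).

For $C^\infty$ fluxes satisfying 2 and 3 we prove two further statements (Theorem \ref{th:smooth}). The theorem of \cite{ER13} holds without hypothesis 4. Forward solutions consist of finitely many waves without hypothesis 1.

Under 1--3 one can work near a single eigenvalue and follow its wave curves. In general no such curves are available, and we argue by scales instead. Fix a point on the graph of $V$. Analyticity implies that, at all but boundedly many dyadic scales $\delta$, the system looks nearly invariant under a dilation $(\xi,V)\mapsto(\tau\xi,\tau^\gamma V)$ centered at that point. Suppose two points of the graph, a distance $\delta$ apart in $\xi$, both have this property. Unless strong dissipation separates them, which can happen at only boundedly many scales, $\gamma$ must be close to $1$, and the first point determines the direction of the increment of $V$. So one component of $V$ is monotone along suitable chains of such points and controls all the others. An induction on the number of exceptional scales handles the remaining points.

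\subsection{Related work}

Heibig \cite{Hei} treated small $L^\infty$ forward solutions of strictly hyperbolic, genuinely nonlinear systems. Elling and Roberts added linearly degenerate fields and backward solutions in \cite{ER12}, and repeated eigenvalues in \cite{ER13}. Roberts \cite{Rob} allowed large amplitude for the Euler equations. Dafermos \cite{Daf08} showed that self-similar solutions of genuinely nonlinear systems are in $\SBV$ if they are already in $\BV$. The results of \cite{BY,ACM} for more general fluxes also start from $\BV$.

The closest recent work is by Plohr, Schecter and Marchesin \cite{PSM}. They consider large $L^\infty$ self-similar weak solutions of strictly hyperbolic systems, with neither genuine nonlinearity nor an admissibility condition. They obtain $\BV$ if the set of discontinuities is finite, and they report that otherwise shocks can accumulate at a point where $V$ lacks a one-sided limit. Theorem \ref{th:main} shows that one entropy inequality excludes this for analytic systems. Some restriction such as self-similarity is needed, since bounded entropy solutions of a smooth system need not even have strong traces \cite{Kru}.

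Several ideas below are borrowed. Relative entropy is due to Dafermos and DiPerna (see \cite{Daf}). Differentiating along a definable curve of worst points is the method of Kurdyka \cite{Kur}, and finitely many dilation exponents play a similar role in \cite{KMP}. Lemma \ref{lem:dini} begins with a quantitative Sard estimate in the manner of \cite{YC}, and Lemma \ref{lem:strong} begins with a form of the Bochnak--{\L}ojasiewicz inequality. Counting bad scales at each point follows Jones \cite{Jon}. The commutator used to exclude a Cantor part is the one in Boillat's theorem (see \cite{Ser}).

\subsection{Overview}

Sections \ref{sec:sys} and \ref{sec:point} set up the problem. Sections \ref{sec:osc}--\ref{sec:global} prove the main theorem. Section \ref{sec:smooth} treats smooth fluxes, and Section \ref{sec:comp} gives the counterexamples. Appendix \ref{app:def} states what we use from subanalytic geometry, and Appendix \ref{app:mhd} checks our assumptions for magnetohydrodynamics.

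\section{Physical Systems and Self-Similar Solutions}\label{sec:sys}

Take a system $U_t+f^x(U)_x+f^y(U)_y=0$ with an entropy $\eta$, $\eta_{UU}>0$, and entropy fluxes $\psi^x,\psi^y$. Suppose $f^x$ is a diffeomorphism. Put $V=f^x(U)$ and regard $f=f^y$, $e=\psi^x$, $q=\psi^y$ as functions of $V$. A steady entropy solution depending only on $\xi=y/x$ then satisfies \eqref{eq:main} in $x>0$. In $x<0$ it satisfies \eqref{eq:main} with $(e,q)$ replaced by $(-e,-q)$. The matrix $e_{VV}=\eta_{UU}(f^x_U)^{-1}$ is invertible, and it is definite exactly when all eigenvalues of $f^x_U$ have the same sign (see \cite{ER12,ER13}). The following setting therefore covers both half-planes, as well as both directions of time in one dimension.

\begin{assumption}\label{as:basic}
The functions $f,e,q$ are smooth on an open convex set $\Omega\subset\R^m$, $q_V=e_Vf_V$, and $e_{VV}$ is invertible.
\end{assumption}

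Fix a compact convex polytope $K\subset\Omega$. Every compact subset of $\Omega$ lies in one.

\begin{definition}
A \emph{solution} is a measurable map $V$ from an open interval $I_0\subset\R$ to $K$ that satisfies \eqref{eq:main} in the sense of distributions.
\end{definition}

Until the end of Section \ref{sec:global} we also make the next two assumptions.

\begin{assumption}\label{as:convex}
$e_{VV}$ is positive definite.
\end{assumption}

\begin{assumption}\label{as:an}
$f$ and $e$, and hence $q$, are real-analytic.
\end{assumption}

The matrix $e_{VV}f_V$ is symmetric. Under Assumption \ref{as:convex}, $f_V$ is thus self-adjoint for the inner product $e_{VV}$, and is diagonalizable with real eigenvalues. The letters $C,c$ denote positive constants that depend only on $f,e,K$ and may change from line to line.

\section{Pointwise Information}\label{sec:point}

For a \emph{point} $P=(\xi,V)\in\R\times K$ let
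\[
w(P)=\xi V-f(V),\qquad s(P)=\xi e(V)-q(V).
\]
Given a solution, write $P(\xi)=(\xi,V(\xi))$. By \eqref{eq:main} there is a set of full measure, which we take to consist of Lebesgue points of $V$, on which $w(P(\xi))$ is a primitive of $V$ and $s(P(\xi))-\int^\xi e(V)$ is nondecreasing. At any other $\xi$, redefine $V(\xi)$ as a subsequential limit from the right along this set. Then for \emph{all} $\xi_1<\xi_2$,
\begin{equation}\label{eq:pt}
w(P(\xi_2))-w(P(\xi_1))=\int_{\xi_1}^{\xi_2}V,\qquad
\mu(\xi_1,\xi_2):=s(P(\xi_2))-s(P(\xi_1))-\int_{\xi_1}^{\xi_2}e(V)\ge0 .
\end{equation}
We always use this version of $V$, and we write $\osc(I)=\sup_{\xi,\xi'\in I}|V(\xi)-V(\xi')|$.

The relative entropy $e(V|W)=e(V)-e(W)-e_V(W)(V-W)$ is comparable to $|V-W|^2$ on $K$. For arbitrary points $P_i=(\xi_i,V_i)$, not necessarily on a solution, set $z_i=e_V(V_i)$ and
\begin{align*}
t_{ij}&=\xi_j-\xi_i, & y_{ij}&=w(P_j)-w(P_i)-t_{ij}V_i,\\
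v_{ij}&=V_j-V_i, & \sigma_{ij}&=s(P_j)-s(P_i)-t_{ij}e(V_i)-z_iy_{ij}.
\end{align*}
Substitution gives
\begin{equation}\label{eq:cocycle}
y_{ik}=y_{ij}+y_{jk}+t_{jk}v_{ij},\qquad
\sigma_{ik}=\sigma_{ij}+\sigma_{jk}+(z_j-z_i)y_{jk}+t_{jk}e(V_j|V_i),
\end{equation}
and in particular
\begin{equation}\label{eq:swap}
y_{ji}=t_{ij}v_{ij}-y_{ij},\qquad -\sigma_{ji}=\sigma_{ij}-(z_j-z_i)y_{ij}+t_{ij}e(V_i|V_j).
\end{equation}
If $P_i$ is fixed and $P_j$ varies, $q_V=e_Vf_V$ yields
\begin{equation}\label{eq:diff}
dy_{ij}=v_{ij}\,dt_{ij}+\big(\xi_j-f_V(V_j)\big)dv_{ij},\qquad
d\sigma_{ij}=(z_j-z_i)\,dy_{ij}-e(V_i|V_j)\,dt_{ij}.
\end{equation}

\begin{definition}
We write $P_1\prec P_2$ if $t:=t_{12}>0$, the state $\Vb:=V_1+y_{12}/t$ lies in $K$, and
\[
X:=s(P_2)-s(P_1)-t\,e(\Vb)\ge0 .
\]
For such a pair we put $a:=\sigma_{12}$ and $b:=-\sigma_{21}$.
\end{definition}

Directly from the definitions,
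\begin{equation}\label{eq:ab}
a=X+t\,e(\Vb|V_1),\qquad b=X+t\,e(\Vb|V_2),\qquad |y_{12}|^2\le Cta,\qquad |y_{21}|^2\le Ctb .
\end{equation}
On a solution, $P(\xi_1)\prec P(\xi_2)$ whenever $\xi_1<\xi_2$. Indeed, by \eqref{eq:pt}, $\Vb$ is then the mean of $V$ over $[\xi_1,\xi_2]$, and with $\mu=\mu(\xi_1,\xi_2)$,
\begin{equation}\label{eq:onsol}
X=\mu+\min_{W\in K}\int_{\xi_1}^{\xi_2}e(V|W),\qquad
a=\mu+\int_{\xi_1}^{\xi_2}e(V|V_1),\qquad
b=\mu+\int_{\xi_1}^{\xi_2}e(V|V_2).
\end{equation}
The \emph{reflection} $\xi\mapsto-\xi$, $(f,q)\mapsto(-f,-q)$ preserves our assumptions and exchanges $a$ and $b$.

The \emph{level} of a number $r>0$ is the integer $k$ with $2^{k-1}<r\le2^k$. A family of subsets of $(0,\infty)$ is \emph{sparse} if the number of levels occurring in each member is bounded by one constant. \emph{Definable} means globally subanalytic. All functions of points introduced above are definable, although a solution need not be. We will use facts (D1)--(D3) and Lemma \ref{lem:tame} from Appendix \ref{app:def}.

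\section{Oscillation Near a Point}\label{sec:osc}

We first show that the oscillations of $V$ are summable as one approaches a point.

\begin{lemma}\label{lem:dini}
Let $I=[\xi_0,\xi_0+T]\subset I_0$ and $I_k=\xi_0+\big[(2/3)^{k+1}T,(2/3)^kT\big]$. Then
\[
\sum_{k\ge0}\osc(I_k)\le C\osc(I).
\]
By reflection the same holds for intervals accumulating at the right endpoint.
\end{lemma}

\begin{proof}
For a point $P_0$ and $\epsilon>0$, let $S$ be the set of $P=(\xi,V)\succ P_0$ with $|V-V_0|\le\epsilon$ and $|\Vb-V_0|\le\epsilon$. Here $t,\Vb,X$ refer to the pair $(P_0,P)$. These sets form a definable family. By \eqref{eq:diff} and \eqref{eq:ab}, along curves in $S$ we have
\begin{equation}\label{eq:dX}
dX=t\big(e_V(V)-e_V(\Vb)\big)\,d\Vb-e(\Vb|V)\,dt .
\end{equation}

\emph{Step 1: $X$ stays near boundedly many values.} Fix $\tau>0$. For each value $r$ taken by $X$ on $S\cap\{t\le\tau\}$, choose by (D1) a point of this set with $X=r$. Differentiating in $r$ gives
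\[
1\le C\tau\epsilon|\Vb'|+C\epsilon^2|t'| .
\]
By (D2), $\int|\Vb'|\le C\epsilon$ and $\int|t'|\le C\tau$. So the set of these values has measure at most $C\tau\epsilon^2$.

Now split the image of $S$ in the $(t,X)$-plane into boundedly many cells, by (D2). The part of a cell with $t\le\tau$ is connected, so it projects to an interval of values of $X$. Hence two points of the same cell satisfy
\begin{equation}\label{eq:cell}
|X_1-X_2|\le C_1\max(t_1,t_2)\,\epsilon^2 .
\end{equation}

\emph{Step 2: a definable majorant.} For $r\in\R$ and $t>0$ let $\omega_r(t)$ be the maximum of $|V-\Vb|$ over points of $S$ with the given $t$ and
\[
0\le X-r\le C_1t\epsilon^2 ,
\]
or $0$ if there are none. We claim that
\begin{equation}\label{eq:omega}
\int_0^\infty\omega_r(t)\,\frac{dt}t\le C\epsilon .
\end{equation}
Where $\omega_r>0$, choose a maximizer definably in $t$. Along this curve \eqref{eq:dX} gives
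\[
2c\,\omega_r^2\le Ct\,\omega_r|\Vb'|-X' .
\]
Up to finitely many points, the domain splits into boundedly many intervals, on each of which either $-X'\le c\,\omega_r^2$ or $-X'>c\,\omega_r^2$. In the first case $\omega_r/t\le C|\Vb'|$, whose integral is at most $C\epsilon$. In the second case, for $\tau<\tau'$ in the interval,
\[
c\int_\tau^{\tau'}\omega_r^2\le X(\tau)-X(\tau')\le X(\tau)-r\le C_1\tau\epsilon^2 .
\]
By Cauchy--Schwarz, $\int_\tau^{\tau'}\omega_r\,dt/t\le C\epsilon$. This proves \eqref{eq:omega}.

The function $\omega_r$ is at most $2\epsilon$ and has boundedly many intervals of monotonicity. So for all but boundedly many $k$, its supremum over $I_k-\xi_0$ is at most $C\int\omega_r\,dt/t$, taken over a neighboring interval of the same geometric sequence. Therefore
\begin{equation}\label{eq:omegasum}
\sum_k\ \sup_{I_k-\xi_0}\omega_r\le C\epsilon .
\end{equation}

\emph{Step 3: the solution.} Take $P_0=P(\xi_0)$ and $\epsilon=\osc(I)$, which we may assume positive. Then $P(\xi_0+t)\in S$ for $0<t\le T$, and $X$ is nondecreasing in $t$ by \eqref{eq:onsol}. For each cell visited by $(t,X(t))$, let $r$ be the infimum of $X$ over the visits. By monotonicity and \eqref{eq:cell}, $0\le X(t)-r\le C_1t\epsilon^2$ at every visit. Hence
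\[
|V(\xi_0+t)-\Vb(t)|\le\omega(t),
\]
where $\omega$ is a sum of boundedly many of the functions $\omega_r$. Since $\Vb'=(V-\Vb)/t$ almost everywhere,
\[
\osc(I_k)\le2\sup_{I_k-\xi_0}\omega+\int_{I_k-\xi_0}\omega\,\frac{dt}t .
\]
Sum over $k$, using \eqref{eq:omega} and \eqref{eq:omegasum}.
\end{proof}

\section{Good Scales}\label{sec:good}

We now make approximate dilation invariance precise. Say that $P_j$ lies in the \emph{$(\delta,\epsilon)$-box} of $P_i$ if
\[
|t_{ij}|\le\delta,\qquad|v_{ij}|\le\epsilon,\qquad|y_{ij}|\le\delta\epsilon,\qquad|\sigma_{ij}|\le\delta\epsilon^2 .
\]

\begin{definition}
Let $\Gamma>0$ and $0<\kappa<1$. A scale $\delta>0$ is \emph{good} for $P_i$ if the following two conditions hold. First,
\begin{equation}\tag{G0}
\text{no eigenvalue $\lambda$ of $f_V(V_i)$ satisfies }\ \kappa\delta<|\lambda-\xi_i|<\delta/\kappa .
\end{equation}
Second, for every $\epsilon>0$ and any two points (possibly equal) in the $(\delta,\epsilon)$-box of $P_i$, there is a single $\gamma\in[-\Gamma,\Gamma]$ such that each of the two, call it $P_j$, satisfies
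\begin{equation}\tag{G1}
\big|(1+2\gamma)\sigma_{ij}-(1+\gamma)(z_j-z_i)y_{ij}+t_{ij}e(V_i|V_j)\big|\le\kappa\delta\epsilon^2
\end{equation}
and admits a vector $u\in\R^m$ with
\begin{equation}\tag{G2}
|u|\le\kappa,\qquad|u-\gamma v_{ij}|\le\kappa\epsilon,\qquad
\big|\big(\xi_j-f_V(V_j)\big)u-(1+\gamma)y_{ij}+t_{ij}v_{ij}\big|\le\kappa\delta\epsilon .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:good}
There is a $\Gamma$ such that, for every $\kappa$, the sets $\{\delta:\delta\text{ is not good for }P\}$, $P\in\R\times K$, form a sparse family.
\end{lemma}

\begin{proof}
Condition (G0) excludes boundedly many levels. Let $Z(P,\Gamma,\kappa)$ be the set of $\delta$ at which the second condition fails. It is definable. By (D1), choose for each $\delta\in Z$ a number $\epsilon$ and two points that witness the failure, definably in $(P,\Gamma,\kappa,\delta)$.

Let $D=\delta\frac{d}{d\delta}$ and $\gamma=D\epsilon/\epsilon$. Apply Lemma \ref{lem:tame}(b) to $\epsilon$, with $(P,\Gamma,\kappa)$ as the parameter. It gives $|\gamma|\le\Gamma_0$ outside a sparse family, where $\Gamma_0$ does not depend on $\Gamma$ or $\kappa$. Take $\Gamma=\Gamma_0$ and fix $\kappa$.

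For each of the two points, the functions
\[
v,\qquad t/\delta,\qquad v/\epsilon,\qquad y/(\delta\epsilon),\qquad\sigma/(\delta\epsilon^2)
\]
are uniformly bounded. Given $\kappa'>0$, Lemma \ref{lem:tame}(a) shows that outside a sparse family both points are differentiable in $\delta$ and
\begin{gather*}
|Dv|\le\kappa',\qquad|Dt-t|\le\kappa'\delta,\qquad|Dv-\gamma v|\le\kappa'\epsilon,\\
|Dy-(1+\gamma)y|\le\kappa'\delta\epsilon,\qquad|D\sigma-(1+2\gamma)\sigma|\le\kappa'\delta\epsilon^2 .
\end{gather*}
Insert these in \eqref{eq:diff}. For $\kappa'=\kappa/C$ we get (G1), and (G2) with $u=Dv$. This contradicts the choice of the witnesses. So $Z$ is contained in the sparse sets that were removed.
\end{proof}

This $\Gamma$ is fixed from now on.

\section{Pairs of Points}\label{sec:pairs}

\subsection{Strong Dissipation}

Two points on opposite sides of a shock, both very close to it, may share a good scale. The monotonicity in \eqref{eq:onsol} makes such pairs rare.

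\begin{lemma}\label{lem:strong}
There is a constant $L$ with the following property. Every solution admits sets $Z(\xi)\subset(0,\infty)$, $\xi\in I_0$, which are sparse with a bound independent of the solution, such that
\[
a+b\le L\delta|v_{12}|^2
\]
for the pair $P(\xi_1)\prec P(\xi_2)$ whenever $\delta=\xi_2-\xi_1\notin Z(\xi_1)\cup Z(\xi_2)$.
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $L\ge1$. Call a pair $P_1\prec P_2$ \emph{strong} if $a+b>Lt|v|^2$, where $t=t_{12}$ and $v=v_{12}$. For a strong pair, \eqref{eq:swap} and \eqref{eq:ab} give
\begin{equation}\label{eq:aminusb}
|a-b|\le C|v|\sqrt{ta}+Ct|v|^2\le CL^{-1/2}(a+b).
\end{equation}
So for large $L$ the numbers $a$ and $b$ are positive and within a factor $2$ of each other.

With $P_1$ fixed, \eqref{eq:swap} and \eqref{eq:diff} give $db=e_{VV}(V_2)(dv,y_{21})$. For each value $r$ that $b$ takes on strong pairs $(P_1,P_2)$, choose such a $P_2$, definably in $(P_1,L,r)$. By Lemma \ref{lem:tame}(b), $r|v'|\le C|v|$ outside a sparse family. There
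\[
r=rb'\le C|v||y_{21}|\le C|v|\sqrt{tr}\le CL^{-1/2}r,
\]
which is impossible for large $L$. Thus these values of $b$ form a sparse family. Hence so do the sets $R^+(P_1)$ of values of $a$ on strong pairs with left point $P_1$. By reflection, so do the sets $R^-(P_2)$ of values of $b$ on strong pairs with right point $P_2$.

Now take a solution. Let $a_\xi(t)$ be the value of $a$ for the pair at $\xi$ and $\xi+t$, and let $b_\xi(t)$ be the value of $b$ for the pair at $\xi-t$ and $\xi$. Both are nondecreasing in $t$ by \eqref{eq:onsol}. Define
\[
Z(\xi)=\big\{t:\ a_\xi(t)\in R^+(P(\xi)),\ a_\xi(t/2)\le\tfrac23a_\xi(t)\big\}\cup
\big\{t:\ b_\xi(t)\in R^-(P(\xi)),\ b_\xi(t/2)\le\tfrac23b_\xi(t)\big\}.
\]
If $t_1,t_2,t_3$ lie in the first set and $t_{k+1}\ge2t_k$, then $a_\xi(t_1)\le\frac49a_\xi(t_3)$. So each level of $R^+$ accounts for at most four levels of $t$. The second set is treated in the same way, so the sets $Z(\xi)$ are sparse.

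Suppose the pair at $\xi_1,\xi_2$ is strong. We have $e(V|V_2)-e(V|V_1)=e(V_1|V_2)-(z_2-z_1)(V-V_1)$. By \eqref{eq:onsol} and \eqref{eq:aminusb},
\begin{align*}
a_{\xi_1}(\delta/2)+b_{\xi_2}(\delta/2)&=a+\int_{\xi_2-\delta/2}^{\xi_2}\big(e(V|V_2)-e(V|V_1)\big)\\
&\le a+C\delta|v|^2+C|v|\sqrt{\delta a}\ \le\ \big(\tfrac12+CL^{-1/2}\big)(a+b).
\end{align*}
For large $L$ this is at most $\frac23(a+b)$. Then $\delta\in Z(\xi_1)\cup Z(\xi_2)$.
\end{proof}

We fix this $L$. Note that neither $L$ nor $\Gamma$ depends on $\kappa$.

\subsection{Direction of the Increment}

\begin{definition}
$P_2$ is a \emph{partner} of $P_1$ at scale $\delta$ if $P_1\prec P_2$, $t_{12}=\delta$, the scale $\delta$ is good for $P_2$, and $a+b\le L\delta|v_{12}|^2$.
\end{definition}

\begin{lemma}\label{lem:dir}
The following holds if $\kappa$ is small enough. If $\delta$ is good for $P_1$, and $P_2,P_3$ are partners of $P_1$ at scale $\delta$, then
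\[
|v_{12}-v_{13}|\le\frac1{8\sqrt m}\max\big(|v_{12}|,|v_{13}|\big).
\]
\end{lemma}

\begin{proof}
Suppose there is a sequence of counterexamples with $\kappa\to0$. Let $\epsilon=C\max(|v_{12}|,|v_{13}|)>0$. By \eqref{eq:ab} and \eqref{eq:cocycle}, $C$ can be chosen so that each of the three points lies in the $(\delta,\epsilon)$-boxes of the other two. Goodness for $P_i$, applied to the other two points, gives an exponent $\gamma_i$.

Divide the $t_{ij}$ by $\delta$, the $v_{ij}$ by $\epsilon$, the $y_{ij}$ by $\delta\epsilon$, and $\sigma_{ij},X,a,b$ by $\delta\epsilon^2$. Pass to a subsequence along which all of these converge, together with $\gamma_i$, $V_1$ and $\epsilon$. We keep the same letters for the limits of the normalized quantities. Thus $t_{12}=t_{13}=1$, $t_{23}=0$, and $v_{12}\ne v_{13}$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm given by $e_{VV}$ at the limit of $V_1$. Label the partners so that $\|v_{13}\|\ge\|v_{12}\|$. Write $v=v_{13}\ne0$ and $y=y_{13}$, and let $X,a,b$ refer to the pair $(P_1,P_3)$. By \eqref{eq:ab}, $a+b>0$.

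\emph{Step 1: $\epsilon\to0$.} Otherwise the first two inequalities in (G2) give $\gamma_1=\gamma_3=0$. Then (G1) for $(i,j)=(1,3)$ and $(3,1)$, together with \eqref{eq:swap}, gives $b=a=0$, a contradiction.

\emph{Step 2: the limiting relations.} Since $\epsilon\to0$, (G1) and \eqref{eq:ab} become
\begin{gather}
(1+2\gamma_i)\sigma_{ij}=(1+\gamma_i)\langle v_{ij},y_{ij}\rangle-\tfrac12t_{ij}\|v_{ij}\|^2,\label{eq:vir}\\
a=X+\tfrac12\|y\|^2,\qquad b=X+\tfrac12\|v-y\|^2,\qquad X\ge0 .\label{eq:ablim}
\end{gather}
Before the limit, the matrix $M=(\xi_k-f_V(V_k))/\delta$ is self-adjoint for $e_{VV}(V_k)$. By (G0), each of its eigenvalues has modulus at most $\kappa$ or at least $1/\kappa$. Expanding in eigenvectors, we find
\[
\big|e_{VV}(V_k)(u',Mu)\big|\le C\kappa\big(|u||u'|+|Mu||Mu'|\big)\qquad\text{for all }u,u' .
\]
Apply this to the vectors that (G2) provides at $P_k$ from the centers $P_i$ and $P_j$, each divided by $\epsilon$. In the limit,
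\begin{equation}\label{eq:orth}
\gamma_j\big\langle v_{jk},\,(1+\gamma_i)y_{ik}-t_{ik}v_{ik}\big\rangle=0\qquad(i\ne k,\ j\ne k).
\end{equation}

\emph{Step 3: $\gamma_1=\gamma_3=1$.} Put $d=\frac12\|v\|^2-a-b$. By \eqref{eq:ablim},
\[
\langle v,y\rangle=2a+d,\qquad\langle v,v-y\rangle=2b+d .
\]
Since $v_{31}=-v$ and $y_{31}=v-y$, equation \eqref{eq:vir} for $(1,3)$ and $(3,1)$ reads
\[
b=\gamma_1d,\qquad a=\gamma_3d .
\]
As $a+b>0$, we have $d\ne0$. If $a$ or $b$ were zero, \eqref{eq:ablim} would give $X=0$ and $y\in\{0,v\}$, hence $d=0$. So $\gamma_1\gamma_3\ne0$. Now \eqref{eq:orth} with $(i,j,k)=(1,1,3)$ and $(3,3,1)$ gives
\[
(1+\gamma_1)\langle v,y\rangle=\|v\|^2=(1+\gamma_3)\langle v,v-y\rangle .
\]
After division by $d$ this is
\[
(1+\gamma_1)(1+2\gamma_3)=2(1+\gamma_1+\gamma_3)=(1+\gamma_3)(1+2\gamma_1).
\]
The outer terms give $\gamma_1=\gamma_3$. The middle term is $\|v\|^2/d\ne0$, so $1+\gamma_1=2$. In particular $2\langle v,y\rangle=\|v\|^2$.

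\emph{Step 4.} Use \eqref{eq:orth} with $k=2$ and $i,j\in\{1,3\}$. It says that $v_{12}$ and $v_{32}=v_{12}-v$ are both orthogonal to $2y_{12}-v_{12}$ and to $2y_{32}=2y_{12}-2y$. Taking differences, $v$ is orthogonal to $2y-v_{12}$. Hence $\langle v,v_{12}\rangle=\|v\|^2$. Since $\|v_{12}\|\le\|v\|$, this forces $v_{12}=v$, a contradiction.
\end{proof}

\subsection{A Cone Condition}

Let $\mathcal L$ be the set of the $2m$ signed coordinate functionals on $\R^m$.

\begin{lemma}\label{lem:cone}
There are constants $N$ and $c$ such that, for every solution, each $\xi\in I_0$ has a set $B(\xi)$ of at most $N$ integers with the following property. If $J\subset(0,\infty)$ is an interval containing no number whose level is in $B(\xi)$, then there is an $\ell\in\mathcal L$ such that
\[
\ell\big(V(\xi+\delta)-V(\xi)\big)\ge c\,\osc([\xi,\xi+\delta])
\]
for all $\delta\in J$ with $\xi+\delta\in I_0$ whose level is not in $B(\xi+\delta)$.
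\end{lemma}

\begin{proof}
Fix $\kappa$ so small that Lemma \ref{lem:dir} holds. It may be reduced once more below. For $\ell\in\mathcal L$, let $D_\ell(P_1)$ be the set of $\delta$ such that
\[
\ell(v_{12})\ge\frac{|v_{12}|}{2\sqrt m}\qquad\text{for every partner $P_2$ of $P_1$ at scale $\delta$.}
\]
Every $\delta$ that is good for $P_1$ lies in some $D_\ell(P_1)$. This is trivial if no partner has a nonzero increment. Otherwise pick a partner $P_3$ with $v_{13}\ne0$, and $\ell$ with $\ell(v_{13})\ge|v_{13}|/\sqrt m$, and apply Lemma \ref{lem:dir}.

The sets $D_\ell(P_1)$ form a definable family, so they have boundedly many boundary points in $(0,\infty)$. Let $B(\xi)$ consist of the levels of these boundary points for $P_1=P(\xi)$, the levels of the scales that are not good for $P(\xi)$, and the levels occurring in $Z(\xi)$. By Lemmas \ref{lem:good} and \ref{lem:strong}, its size is bounded.

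An interval $J$ as in the statement is contained in one set $D_\ell(P(\xi))$. For $\delta$ as in the statement, Lemma \ref{lem:strong} shows that $P_2=P(\xi+\delta)$ is a partner of $P_1=P(\xi)$. It remains to prove $\osc([\xi,\xi+\delta])\le C|v_{12}|$.

Let $P_3=P(\xi+t)$ with $\delta/2\le t\le\delta$. By \eqref{eq:onsol} and \eqref{eq:ab},
\[
0\le\sigma_{13}\le\sigma_{12}\le L\delta|v_{12}|^2,\qquad|y_{13}|\le C\delta|v_{12}| .
\]
So $P_3$ lies in the $(\delta,\epsilon)$-box of $P_1$ for $\epsilon=|v_{13}|+C|v_{12}|$. If $\epsilon>0$, then (G1) gives
\[
c|v_{13}|^2\le C|v_{12}|^2+C|v_{13}||v_{12}|+\kappa\epsilon^2,
\]
with constants independent of $\kappa$. For small $\kappa$ this implies $|v_{13}|\le C|v_{12}|$. The same argument centered at $P_2$ covers the first half of the interval.
\end{proof}

\section{Global SBV Regularity}\label{sec:global}

\begin{theorem}\label{th:main}
Under Assumptions \ref{as:basic}--\ref{as:an} there is a constant $C$, depending only on $f$, $e$ and $K$, such that every solution satisfies
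\[
\TV(V;I)\le C\osc(I)\qquad\text{for all compact intervals }I\subset I_0 .
\]
Moreover, $V$ is a special function of bounded variation.
\end{theorem}

\begin{proof}
\emph{Bounded variation.} We prove the following claim by induction on $n\ge0$. The case $n=N$ is the stated inequality.

\begin{quote}
Let $I$ be a compact interval whose length has level $k$. Let $[\xi_j,\xi_j']\subset I$ be finitely many intervals of positive length with disjoint interiors, called \emph{steps}. If each $B(\xi_j)$ has at most $n$ elements $\le k$, then $\sum_j|V(\xi_j')-V(\xi_j)|\le C_n\osc(I)$.
\end{quote}

Let $\rho_j=2^l$, where $l$ is the largest element of $B(\xi_j)$ with $l\le k$, and let $\rho_j=0$ if there is none. Lemma \ref{lem:cone} with $J=\,]\rho_j,2^k]$ assigns a functional to each step. At the cost of a factor $2m$, we may assume that all steps have the same functional $\ell$.

Go through the points $\xi_j$ in order of increasing $\rho_j$. \emph{Select} $\xi_j$ if its distance to every point selected earlier exceeds $\rho_j$. Then any two selected points satisfy $|\xi_i-\xi_j|>\max(\rho_i,\rho_j)$, and every other $\xi_j$ is within $\rho_j$ of a selected point.

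The selected points cut $I$ into closed \emph{gaps}, and each step lies in one gap. Lemma \ref{lem:cone} applies to each pair of consecutive selected points, and the increments of $\ell(V)$ telescope. Adding the two outer gaps, we get
\begin{equation}\label{eq:gaps}
\sum_{\text{gaps }G}\osc(G)\le C\osc(I).
\end{equation}

Cut each inner gap at its midpoint. The halves and the outer gaps are intervals $H$ with exactly one selected endpoint, and this endpoint is a nearest selected point for every point of $H$. Let $H_0,H_1,\dots$ be the intervals of Lemma \ref{lem:dini} in $H$ that accumulate at the selected endpoint. By that lemma and \eqref{eq:gaps},
\begin{equation}\label{eq:shells}
\sum_H\sum_i\osc(H_i)\le C\osc(I).
\end{equation}
There are three kinds of steps.
\begin{enumerate}
\item The step contains a selected point or a midpoint. Each gap has at most four such steps, so \eqref{eq:gaps} bounds their contribution.
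\item The step is not of the first kind and lies in no single $H_i$. Its increment is at most the sum of $\osc(H_i)$ over those $H_i$ whose interior it meets. Each $H_i$ is used at most twice, so \eqref{eq:shells} bounds the contribution.
\item The step is not of the first kind and lies in some $H_i$. Then $\xi_j$ is not selected, so it is within $\rho_j$ of the selected endpoint of $H$. The length of $H_i$ is half its distance from that endpoint, so $|H_i|\le\rho_j/2$. Hence at most $n-1$ elements of $B(\xi_j)$ are less than or equal to the level of $|H_i|$. By induction, the steps of this kind in $H_i$ contribute at most $C_{n-1}\osc(H_i)$, and \eqref{eq:shells} applies again.
\end{enumerate}
For $n=0$ every point is selected and only the first kind occurs. This proves the claim, with $C_n=C(1+C_{n-1})$ and $C_{-1}=0$.

\medskip
\emph{No Cantor part.} Let $\pi(P)=(\xi,w(P))$. We first partition $\R\times K$ into finitely many analytic submanifolds $S$, on each of which $\pi$ has constant rank and one of the following holds:
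\begin{itemize}\itemsep0pt
\item[(i)] $(1,V)\notin d\pi(T_PS)$ for all $P=(\xi,V)\in S$;
\item[(ii)] $\pi|_S$ is an immersion.
\end{itemize}
Start with a partition from (D3), and let $S'\subset S$ be the definable set where $(1,V)\in d\pi(T_PS)$. If $S'$ has empty interior in $S$, its closure in $S$ has lower dimension. Remove this closure and treat it by induction on the dimension. What remains of $S$ satisfies (i).

Suppose instead that $S'$ has an interior point. Consider the vector-valued form
\[
\vartheta=dw-V\,d\xi=(\xi-f_V)\,dV,\qquad d\vartheta=d\xi\wedge dV .
\]
Near that point there is a smooth vector field $Y$ on $S$ with $d\xi(Y)=1$ and $\vartheta(Y)=0$. Any vector in the kernel of $d\pi|_S$ extends to a local field $Y'$ with $d\xi(Y')=0$ and $\vartheta(Y')=0$. Then
\[
dV(Y')=d\vartheta(Y,Y')=-\vartheta([Y,Y']).
\]
So $dV(Y')$ lies in both the range and the kernel of the diagonalizable matrix $\xi-f_V$, and therefore $Y'=0$. Since the rank is constant, (ii) holds.

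Let $E_S=\{\xi:P(\xi)\in S\}$. Apart from a countable set, each $\xi\in E_S$ is a continuity point of $V$ and is not isolated in $E_S$. At such a point, \eqref{eq:pt} shows that the difference quotients of $\pi(P(\cdot))$ along $E_S$ tend to $(1,V(\xi))$. By the rank theorem this vector lies in $d\pi(T_{P(\xi)}S)$, so $S$ satisfies (ii). As $\pi(P(\cdot))$ is Lipschitz, we obtain
\[
\limsup_{E_S\ni\xi'\to\xi}\frac{|V(\xi')-V(\xi)|}{|\xi'-\xi|}<\infty .
\]
Thus $I_0$ is a countable union of sets on which $V$ is Lipschitz, and each component of $V$ maps null sets to null sets. The Cantor part of a scalar $\BV$ function is concentrated on a null set, and it vanishes on the preimage of any null set \cite[Proposition 3.92]{AFP}. Hence it is zero.
\end{proof}

\begin{rem}
In the steady problem of Section \ref{sec:sys}, Theorem \ref{th:main} applies in $x>0$ to analytic systems for which $f^x$ is a diffeomorphism onto a convex set and $f^x_U$ has positive eigenvalues. If the eigenvalues are negative, it applies in $x<0$.
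\end{rem}

\section{Smooth Fluxes with Constant Multiplicity}\label{sec:smooth}

We now drop Assumptions \ref{as:convex} and \ref{as:an} and return to the class of systems in \cite{ER13}. The pointwise form \eqref{eq:pt} remains valid.

\begin{assumption}\label{as:cm}
$f_V$ is diagonalizable on $\Omega$, with real eigenvalues of constant multiplicity. Each eigenvalue $\lambda$ is either linearly degenerate ($\lambda_V$ vanishes on the eigenspace) or simple and genuinely nonlinear ($\lambda_Vr\ne0$ for its eigenvector $r$).
\end{assumption}

Eigenspaces of distinct eigenvalues are orthogonal for the nondegenerate form $e_{VV}$. So $e_{VV}(r,r)\ne0$ for a simple eigenvalue.

We use two known facts about a linearly degenerate $\lambda$. Its eigenspaces are tangent to a foliation, and $\lambda$ is constant on the leaves (Boillat, see \cite{Ser}). If $(V^-,V^+,\xi)$ is close to $(V_*,V_*,\lambda(V_*))$ and satisfies the Rankine--Hugoniot condition with $V^-\ne V^+$, then $V^\pm$ lie on one leaf and $\xi=\lambda(V^\pm)$ (Freist\"uhler \cite{Fre}).

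\begin{lemma}\label{lem:local}
Under Assumptions \ref{as:basic} and \ref{as:cm}, each $(\xi_*,V_*)$ has a neighborhood such that every solution on an open interval $I$ whose graph lies in this neighborhood has the following form.
\begin{itemize}\itemsep0pt
\item[(a)] If $\xi_*$ is not an eigenvalue of $f_V(V_*)$, then $V$ is constant.
\item[(b)] If $\xi_*=\lambda(V_*)$ with $\lambda$ linearly degenerate, then $V$ is constant except for at most one contact discontinuity.
\item[(c)] If $\xi_*=\lambda(V_*)$ with $\lambda$ genuinely nonlinear, then $V$ is the sum of a Lipschitz function and a jump function, with uniform bounds on the Lipschitz constant and the variation.

If $e_{VV}(r,r)>0$, then $V$ is constant except for at most one shock or one simple wave.

If $e_{VV}(r,r)<0$, then a shock of strength $\beta$ has on each side a constant state that has length at least $c\beta$ or reaches the end of $I$. Two simple waves are never separated by a constant state alone.
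\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $\pi=(\xi,w)$ is a local diffeomorphism, so $V$ is Lipschitz by \eqref{eq:pt}. Then $(\xi-f_V)V_\xi=0$ gives $V_\xi=0$.

(b) Let $p$ be the multiplicity of $\lambda$, and let $g(W)=\lambda(W)(W-V_*)-f(W)$. The derivative of $g$ annihilates the eigenspace, and it has rank $m-p$ at $V_*$. So near $V_*$ it has constant rank and its kernel is the eigenspace. By the rank theorem, $\lambda$ is a smooth function of $g$ there. If $\xi_i=\lambda(V(\xi_i))$ for $i=1,2$, then \eqref{eq:pt} gives
\[
|\xi_2-\xi_1|\le C\big|g(V(\xi_2))-g(V(\xi_1))\big|=C\Big|\int_{\xi_1}^{\xi_2}(V-V_*)\Big|\le\tfrac12|\xi_2-\xi_1| .
\]
Hence $\xi=\lambda(V(\xi))$ for at most one $\xi$. At any other $\xi$, each subsequential limit of $V$ satisfies the Rankine--Hugoniot condition with $V(\xi)$, and so equals $V(\xi)$ by Freist\"uhler's theorem. Thus $V$ is continuous there, and locally constant by (a).

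(c) The Jacobian of $\pi$ vanishes simply on $\{\xi=\lambda(V)\}$, and the kernel $(0,r)$ of $d\pi$ is transversal to this set. By Whitney's normal form for a fold \cite{GG}, there are local coordinates in which $\pi(\zeta,h)=(\zeta,h^2)$, and we can take $h$ to be a positive multiple of $\lambda(V)-\xi$. The derivative $h_\xi$ at fixed $V$ is then negative and bounded away from zero.

Along the solution $\pi(P(\xi))$ is Lipschitz, with derivative $(1,V)=\pi_\xi$. So $\zeta$ is Lipschitz and $(h^2)'=2hh_\xi$. It follows that $|h|$ is Lipschitz, with
\[
|h|'=h_\xi\operatorname{sgn}h\qquad\text{a.e. on }\{h\ne0\}.
\]
For $h>0$, the points $(\zeta,h)$ and $(\zeta,-h)$ are the two sides of a weak shock. By Lax's expansion of the entropy production, $s(\zeta,-h)-s(\zeta,h)$ has the sign of $e_{VV}(r,r)$; see \cite{ER12} for both signs. On a component of $\{h\ne0\}$ the two branches $s(\zeta,\pm|h|)$ are continuous and distinct. By \eqref{eq:pt}, the solution can pass only from the lower branch to the higher one. So the component contains at most one shock, and $V$ is otherwise constant on it by (a).

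If $e_{VV}(r,r)>0$, then $h$ can change sign only from $+$ to $-$. So on a component $|h|$ cannot decrease after it has increased. A component with an endpoint inside $I$ therefore has no shock and reaches the opposite end of $I$. Either $\{h=0\}$ is empty, or it is an interval, on which $V$ is Lipschitz and is a simple wave.

If $e_{VV}(r,r)<0$, then $|h|$ increases before the shock and decreases after it, at rates bounded above and below. The strength of the shock is comparable to $|h|$ at the shock. It is therefore comparable to the distance to each endpoint of the component that lies in $I$. A component with both endpoints in $I$ must contain a shock.

In both cases the jumps of $h$ have a uniformly bounded sum, and removing them leaves a Lipschitz function. The same holds for $V$, which is a smooth function of $(\zeta,h)$.
\end{proof}

\begin{theorem}\label{th:smooth}
Let Assumptions \ref{as:basic} and \ref{as:cm} hold.
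\begin{itemize}
\item[(i)] Whatever the signature of $e_{VV}$, every solution sufficiently close in $L^\infty$ to a constant $V_*$ is constant outside thin intervals around the eigenvalues of $f_V(V_*)$. Inside them it is described by Lemma \ref{lem:local}(b),(c). In particular it is the sum of a Lipschitz function and a jump function of bounded variation, with uniform bounds.
\item[(ii)] If $e_{VV}$ is positive definite, every solution $V:\R\to K$, however large, consists of finitely many constant states, discontinuities and simple waves.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{lem:local} at each eigenvalue. For $\xi$ away from the eigenvalues, $W\mapsto\xi W-f(W)$ is uniformly bi-Lipschitz on a small ball, and the proof of Lemma \ref{lem:local}(a) applies.

(ii) For large $|\xi|$ the same map is bi-Lipschitz on $K$, so $V$ is constant there. It suffices to show that $V$ has one-sided limits at every $\xi_0$. For then Lemma \ref{lem:local} allows at most one wave in a small interval on each side of $\xi_0$, and compactness finishes the proof. By reflection we need only consider the limit from the right.

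Let $w_0=w(P(\xi_0))$ and $s_0=\lim_{\xi\downarrow\xi_0}s(P(\xi))$, and define
\[
F(W)=s(\xi_0,W)-s_0-e_V(W)\big(w(\xi_0,W)-w_0\big),\qquad\text{so that}\quad\nabla F=-e_{VV}\big(w(\xi_0,W)-w_0\big).
\]
Let $W=V(\xi_0+t)$, let $\Vb$ be the mean of $V$ over $[\xi_0,\xi_0+t]$, and put $\omega=|W-\Vb|$. By \eqref{eq:pt} and Jensen's inequality,
\[
|\nabla F(W)|\le Ct\omega,\qquad ct\omega^2\le t\,e(\Vb|W)\le F(W),\qquad F(W)\to0\ \text{ as }t\downarrow0 .
\]
So every cluster value of $W$ is a critical point of $F$ with $F=0$. The Hessian there is $-e_{VV}(\xi_0-f_V)$, and there are three cases.
\begin{itemize}\itemsep0pt
\item If $\xi_0$ is not an eigenvalue, the critical point is nondegenerate.
\item If $\xi_0$ is a linearly degenerate eigenvalue, the leaf through the point consists of critical points and is tangent to the kernel of the Hessian. So $F$ is of Morse--Bott type.
\item If $\xi_0$ is a genuinely nonlinear eigenvalue, the third derivative of $F$ along the kernel is $e_{VV}(r,r)\lambda_Vr\ne0$. So $F=\sum_{i<m}\pm x_i^2+x_m^3$ in suitable coordinates.
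\end{itemize}
In each case $|F|\le C|\nabla F|^{3/2}$ near the point. The cluster set is compact, so for small $t$ we get $ct\omega^2\le C(t\omega)^{3/2}$, that is, $\omega\le Ct$. Since $|\Vb'|=\omega/t$, both $\Vb$ and $W$ converge as $t\downarrow0$.
\end{proof}

\begin{rem}
Applied in each half-plane, part (i) gives the conclusions of \cite{ER13} without their assumption that the eigenvalues of $f^x_U$ have one sign. For strictly hyperbolic systems, part (i) is due to \cite{ER12}.
\end{rem}

\section{Comparison to the Constant Multiplicity Case}\label{sec:comp}

Under Assumption \ref{as:cm}, small solutions are in $\SBV$ for any smooth flux and in both directions of time. Without that assumption, both restrictions in Theorem \ref{th:main} are needed.

\begin{proposition}\label{prop:ex}
In each of the following scalar cases there are solutions of arbitrarily small amplitude and infinite total variation:
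\begin{itemize}\itemsep0pt
\item[(a)] $f(V)=V^3$ and $e(V)=-V^2/2$ (analytic flux, backward problem);
\item[(b)] a suitable $f\in C^\infty(\R)$ and $e(V)=V^2/2$ (smooth flux, forward problem).
\end{itemize}
\end{proposition}

\begin{proof}
(a) A jump from $V^-$ to $V^+$ has speed $(V^-)^2+V^-V^++(V^+)^2$. It changes $s$ by
\[
\tfrac14\big((V^+)^2-(V^-)^2\big)(V^+-V^-)^2,
\]
so it is admissible if $|V^+|\ge|V^-|$. Let $V_k=(-1)^k\epsilon(1-2^{-k})$ for $k\ge1$. The form $x^2-xy+y^2$ is increasing in each variable on $[\epsilon/2,\epsilon[^2$, so the speeds $\xi_k$ of the jumps from $V_k$ to $V_{k+1}$ increase to $\epsilon^2$. Join these jumps by constant states, and put $V=\epsilon$ for $\xi>\epsilon^2$. Both $w$ and $s$ are continuous at $\epsilon^2$, so $V$ is a solution. It has no left limit there.

(b) Let $V_k=(-1)^k/k$ and $\xi_k=-2^{-k}$, and define
\[
\alpha_k=-\sum_{j\ge k}\xi_j(V_{j+1}-V_j),\qquad\beta_k=-\sum_{j\ge k}\tfrac12(\alpha_j+\alpha_{j+1})(V_{j+1}-V_j).
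\]
Both are $O(2^{-k})$. Take $\chi\in C_c^\infty(]-1,1[)$ equal to $1$ near $0$. The terms of
\[
\phi(V)=\sum_k\big(\beta_k+\alpha_k(V-V_k)\big)\,\chi\big(10k^2(V-V_k)\big)
\]
have disjoint supports, and $\phi\in C^\infty$. For $f=\phi'$, the jump from $V_k$ to $V_{k+1}$ has speed $\xi_k$. It changes $s$ by
\[
\int_{V_k}^{V_{k+1}}f-\tfrac12(\alpha_k+\alpha_{k+1})(V_{k+1}-V_k)=0 .
\]
Join the jumps with $k\ge k_0$ by constant states, and put $V=0$ for $\xi>0$. This is a solution with $|V|\le1/k_0$ and total variation at least $\sum_{k\ge k_0}1/k=\infty$.
\end{proof}

Theorem \ref{th:main} also says less about structure than Theorem \ref{th:smooth}. The continuous part of $V$ need not be Lipschitz, as the rarefaction $V=\sqrt{\xi/3}$ for $f=V^3$ shows. Nor can uniqueness be expected, because without genuine nonlinearity a single entropy inequality admits nonclassical shocks. We do not know whether a forward solution of an analytic system can contain infinitely many waves.

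\appendix

\section{Definable Sets and Functions}\label{app:def}

The globally subanalytic sets form the o-minimal structure $\R_{\rm an}$. It contains all semialgebraic sets and the graphs of the restrictions to $K$ of functions analytic near $K$. It is closed under products, Boolean operations and projections. So a set described by a first-order formula in definable data is definable, and so are suprema and derivatives of definable functions. A \emph{definable family} is the family of fibers of one definable set or function. We use the following standard facts \cite{vdD,vdDM}.

\begin{itemize}
\item[(D1)] From each nonempty member of a definable family of sets one can choose a point that depends definably on the parameter.
\item[(D2)] Each definable family has a constant $N$ with the following properties. A member that is a subset of $\R$ is a union of at most $N$ points and open intervals. For a member that is a function $g$ of one variable, the domain splits into at most $N$ points and open intervals on which $g$ is $C^1$ and monotone; hence $\int|g'|\le2N\sup|g|$. A member that is a subset of $\R^2$ is a union of at most $N$ cells. Here a cell is a point, an open vertical interval, the graph of a continuous function over an open interval, or the open band between two such graphs (which may be $\pm\infty$).
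\item[(D3)] A definable set is a finite disjoint union of definable analytic submanifolds, on each of which a given definable map is analytic of constant rank. A definable subset with empty interior in such a manifold has closure of smaller dimension.
\end{itemize}

We also need the preparation theorem of Parusi\'nski and Lion--Rolin \cite{LR}, in the form given in \cite{vdDS}. \emph{If $g(p,r)$ is definable, with $p\in\R^n$ and $r\in\R$, then its domain is covered by finitely many definable sets, on each of which
\[
g(p,r)=A(p)\,|r-\theta(p)|^\nu\,u(p,r),\qquad|u-1|<\tfrac12,
\]
with $\nu\in\mathbb Q$ and $A,\theta,u$ definable.}

\begin{lemma}\label{lem:tame}
Let $g_p$ be a definable family of functions on subsets of $(0,\infty)$.
\begin{itemize}\itemsep0pt
\item[(a)] If the $g_p$ are uniformly bounded and $\kappa>0$, then outside a sparse family of sets $g_p$ is differentiable and $|rg_p'(r)|\le\kappa$.
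\item[(b)] Without any bound on $g_p$, there is a $\Gamma$ such that outside a sparse family of sets $g_p$ is differentiable and $|rg_p'(r)|\le\Gamma|g_p(r)|$.
\end{itemize}
\end{lemma}

\begin{proof}
By (D2), differentiability fails at boundedly many points of the domain.

(a) The set where $|rg_p'|>\kappa$ has boundedly many components. Its measure with respect to $dr/r$ is at most $\kappa^{-1}\int|g_p'|$, which is bounded. So it meets boundedly many levels.

(b) Up to boundedly many points, the domain consists of boundedly many open intervals on which $g_p$ has one of the prepared forms. Outside $[|\theta|/2,2|\theta|]$ we have $r/|r-\theta|\le2$. By (a), $|ru'|\le1$ outside a sparse family. At the remaining points $|rg_p'|\le(2|\nu|+2)|g_p|$.
\end{proof}

\section{Calculations for Ideal Magnetohydrodynamics}\label{app:mhd}

In one space dimension the magnetic field is $\mathbf B=(B_1,\mathbf B_\perp)$ with $B_1$ constant. The conserved quantities are $V=(\rho,\mathbf m,\mathbf B_\perp,E)\in\R^7$. For a polytropic gas with exponent $\gamma_0>1$, put
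\[
\varepsilon=E-\frac{|\mathbf m|^2}{2\rho}-\frac{|\mathbf B|^2}2,\qquad p_*=(\gamma_0-1)\varepsilon+\frac{|\mathbf B|^2}2 .
\]
The flux is
\[
f=\Big(m_1,\ \ \frac{m_1\mathbf m}\rho+p_*\mathbf e_1-B_1\mathbf B,\ \ \frac{m_1\mathbf B_\perp-B_1\mathbf m_\perp}\rho,\ \ \frac{(E+p_*)m_1-B_1\,\mathbf m\cdot\mathbf B}\rho\Big),
\]
and the usual entropy pair is $e=\rho\log(\rho^{\gamma_0}/\varepsilon)$, $q=em_1/\rho$. These functions are analytic on $\Omega=\{\rho>0,\ \varepsilon>0\}$, which is convex because $\varepsilon$ is concave.

As a function of $(\rho,\varepsilon)$, the entropy has $e_\varepsilon<0$ and the positive definite Hessian
\[
\begin{pmatrix}\gamma_0/\rho&-1/\varepsilon\\-1/\varepsilon&\rho/\varepsilon^2\end{pmatrix}.
\]
So $e_{VV}$ is the sum of this form and the nonnegative form $e_\varepsilon\varepsilon_{VV}$. A null direction has $d\rho=d\varepsilon=0$ by the first term. It then has $d\mathbf m=0$ and $d\mathbf B_\perp=0$ by the second, and hence $dE=0$. Thus $e_{VV}>0$, and Assumptions \ref{as:basic}--\ref{as:an} hold.

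Where $\mathbf B_\perp=0$ the Alfv\'en speed coincides with the slow or the fast speed, so Assumption \ref{as:cm} fails. Theorem \ref{th:main} nevertheless shows that every self-similar entropy solution with values in a compact subset of $\Omega$ is in $\SBV$.

\end{document}
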